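\documentclass[fleqn,11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.57cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BSS}{\mathcal{BSS}}

\begin{document}

\title{A short proof of the error asymptotics of the hybrid scheme\\
for Brownian semistationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bennedsen, Lunde and Pakkanen on the
exact asymptotics of the mean square error of the hybrid scheme for Brownian
semistationary processes. Under their assumptions, the rescaled kernel function
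and its derivative obey one elementary bound on the whole positive half-line.
As a result, all discretization cells can be treated together, by a single
application of dominated convergence, and no theorem on regular variation is
needed. The same proof allows for an arbitrary truncation level. It therefore
also gives the error of the scheme for truncated Brownian semistationary
processes, where an additional boundary term appears at times off the grid.
\end{abstract}

\section{Introduction}

We consider the accuracy of a simulation method for the \emph{Brownian
semistationary} ($\BSS$) processes of Barndorff-Nielsen and Schmiegel
\cite{BNS}. These are moving averages
\begin{equation}\label{eq:X}
X(t) = \int_{-\infty}^t g(t-s)\sigma(s)\,dW(s), \quad t \in \R,
\end{equation}
of Brownian noise with a random amplitude $\sigma$. We are interested in kernel
functions $g$ that resemble $x^\alpha$ near zero, where
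$0<|\alpha|<\frac12$. Kernels of this type with negative $\alpha$ are the basis
of \emph{rough volatility} models, such as that of Bayer et al.\ \cite{BFG}.

The \emph{hybrid scheme} of Bennedsen et al.\ \cite{BLP} divides the range of
integration in \eqref{eq:X} into cells of length $\frac1n$. It replaces $g$ with
a multiple of $x^\alpha$ in the first few cells and with a constant in each of
the others. The main result of their paper, \cite[Theorem 2.5]{BLP}, identifies
both the rate and the constant in the asymptotics of the mean square error
(MSE). Subsequently, Heinrich et al.\ \cite{HPV} proved an analogue for random
fields in the plane, Fukasawa and Hirano \cite{FH} refined the scheme to reduce
its MSE, and Gassiat \cite{Gassiat} studied its weak error. For the theorem
itself, the original proof is the only one we know of.

That proof, \cite[Section 4.2]{BLP}, sorts the cells into three groups: those
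with a power function, the remaining ones up to lag $1$, and those beyond lag
$1$. For the first two groups, limits are taken cell by cell in an auxiliary
lemma, which rests on the Potter bounds for slowly varying functions and on
dominated convergence. Summing over the second group takes another dominated
convergence argument, with a further splitting of the summands and another use
of the Potter bounds. The third group is estimated separately in terms of
$\int_1^\infty g'(x)^2dx$, and the resulting rates are then compared.

In this paper, we show that these steps can be replaced with one observation.
The rescaled kernel functions $f_n(y) = g(y/n)/g(1/n)$ satisfy
\begin{equation*}
f_n(y) + y|f_n'(y)| \leq \mathrm{const}\cdot y^\alpha(1+|\log y|)
\quad \textrm{for all $y>0$ and $n \in \N$,}
\end{equation*}
as one sees by integrating a derivative bound. The rescaled error of the kernel,
viewed as a single function on $(0,\infty)$, then has an explicit square
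integrable dominant, while its pointwise limit can be read off from the
definition of slow variation. Besides calculus, the proof uses only the It\=o
isometry and, once, the dominated convergence theorem.

We retain from \cite{BLP} the use of the It\=o isometry to separate the errors
due to the kernel, the volatility and the truncation, the estimates of the last
two, and the idea of rescaling by $n$ and using the mean value theorem to obtain
domination. To bound a monotonic derivative we compare it with slopes of chords,
a classical device from the proof of the monotone density theorem
\cite[Theorem 1.7.2]{BGT}. Our contribution is the global bound above and the
joint treatment of all cells that it permits.

Section \ref{sec:model} sets out the assumptions and the scheme, and states the
theorem along with a consequence for \emph{truncated} $\BSS$ processes. The
proof of the theorem occupies Section \ref{sec:proofs}.

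\section{The model and theoretical results}\label{sec:model}

\subsection{Process and kernel function}

Our setting is that of \cite{BLP}. In \eqref{eq:X}, $W$ is a two-sided standard
Brownian motion with respect to a filtration that satisfies the usual
conditions. The volatility process $\sigma$, which may depend on $W$, is
predictable and has locally bounded trajectories. It is also square integrable
and covariance stationary, whence
\begin{equation}\label{eq:stationary}
\E[\sigma(s)^2] = \E[\sigma(0)^2], \quad
\E[|\sigma(s+u)-\sigma(s)|^2] = \E[|\sigma(u)-\sigma(0)|^2],
\quad s \in \R,\ u \geq 0.
\end{equation}
We exclude the trivial case $\E[\sigma(0)^2]=0$, in which $X$ and its
approximations vanish.

A positive function $L$ is called \emph{slowly varying} at $0$ if
$L(yx)/L(x) \to 1$ as $x \downarrow 0$, for every $y>0$. We impose three
conditions on the kernel function $g : (0,\infty) \to [0,\infty)$.
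\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,leftmargin=3em]
\item\label{ass:zero} There is $\alpha \in (-\frac12,\frac12)\setminus\{0\}$
such that $L_g(x) := x^{-\alpha}g(x)$ is continuously differentiable on $(0,1]$,
is slowly varying at $0$ and satisfies, with some constants $c,C>0$,
\begin{equation*}
L_g(x) \geq c, \quad |L_g'(x)| \leq C(1+x^{-1}), \quad x \in (0,1].
\end{equation*}
\item\label{ass:deriv} The derivative $g'$ exists and is continuous on
$(0,\infty)$, it is monotonic on some interval $[M,\infty)$, and
$\int_1^\infty g'(x)^2dx<\infty$.
\item\label{ass:inf} There is $\beta<-\frac12$ such that
$g(x) = \mathcal{O}(x^\beta)$ as $x \to \infty$.
\end{enumerate}
Note that we regard $L_g$ as a function on all of $(0,\infty)$. These conditions
make $g$ square integrable (combine \eqref{ass:inf} with the case $n=1$ of Lemma
\ref{lem:bound} below), so the integral \eqref{eq:X} exists. A standard example
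is the gamma kernel $g(x) = x^\alpha e^{-\lambda x}$, $\lambda>0$.

\subsection{Hybrid scheme}

Fix an integer $\kappa \geq 0$ and evaluation points
$\mathbf{b} = \{b_k\}_{k=\kappa+1}^\infty$ with
$b_k \in [k-1,k]\setminus\{0\}$. For $n \in \N$, the hybrid scheme with
$N_n \geq \kappa+1$ cells approximates $X(t)$ by
\begin{equation}\label{eq:scheme}
\begin{split}
X_n(t) := {} & \sum_{k=1}^{\kappa} L_g\bigg(\frac kn\bigg)
\sigma\bigg(t-\frac kn\bigg)
\int_{t-\frac kn}^{t-\frac{k-1}{n}} (t-s)^\alpha\,dW(s) \\
& + \sum_{k=\kappa+1}^{N_n} g\bigg(\frac{b_k}{n}\bigg)
\sigma\bigg(t-\frac kn\bigg) \int_{t-\frac kn}^{t-\frac{k-1}{n}} dW(s).
\end{split}
\end{equation}
When $\kappa=0$, the first sum is empty and $X_n(t)$ is a Riemann sum. In
\cite{BLP}, the number of cells is subject to the following condition, where
$\sim$ means that the ratio of the two sides tends to $1$.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,leftmargin=3em,start=4]
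\item\label{ass:trunc} There is $\gamma>0$ such that $N_n \sim n^{\gamma+1}$ as
$n \to \infty$.
\end{enumerate}

\subsection{Asymptotic behavior of mean square error}

The rate and the constant that describe the MSE are
\begin{equation*}
r_n := \frac{g(1/n)^2}{n} = n^{-(2\alpha+1)}L_g(1/n)^2, \qquad
J(\alpha,\kappa,\mathbf{b}) := \sum_{k=\kappa+1}^\infty
\int_{k-1}^k (y^\alpha-b_k^\alpha)^2\,dy.
\end{equation*}
Both are positive, the latter because $\alpha \neq 0$.

\begin{theorem}[Asymptotics of mean square error]\label{th:main}
Assume \eqref{ass:zero}, \eqref{ass:deriv}, \eqref{ass:inf} and
\begin{equation}\label{eq:sigma}
\E[|\sigma(s)-\sigma(0)|^2] = o(s^{2\alpha+1}), \quad s \downarrow 0,
\end{equation}
and let $N_n \to \infty$. Then $J(\alpha,\kappa,\mathbf{b})<\infty$ and, for
every $t \in \R$,
\begin{equation}\label{eq:expansion}
\E[|X(t)-X_n(t)|^2] = \E[\sigma(0)^2]\bigg(J(\alpha,\kappa,\mathbf{b})\,r_n
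+ \int_{N_n/n}^\infty g(x)^2dx\bigg) + o(r_n), \quad n \to \infty.
\end{equation}
In particular, if \eqref{ass:trunc} holds with
$\gamma > -\frac{2\alpha+1}{2\beta+1}$, then
\begin{equation}\label{eq:rate}
\E[|X(t)-X_n(t)|^2] \sim J(\alpha,\kappa,\mathbf{b})\,\E[\sigma(0)^2]\,
n^{-(2\alpha+1)}L_g(1/n)^2, \quad n \to \infty.
\end{equation}
\end{theorem}

\begin{remark}
The relation \eqref{eq:rate} is the theorem of Bennedsen et al.\
\cite[Theorem 2.5]{BLP}. They assume that the left-hand side of \eqref{eq:sigma}
is $\mathcal{O}(s^{2\alpha+1+\delta})$ for some $\delta>0$, which implies
\eqref{eq:sigma}. We record \eqref{eq:expansion} because the proof passes
through it, and because it remains valid when the truncation error is not
negligible.
\end{remark}

\subsection{Extension to truncated processes}

The truncated $\BSS$ process of \cite[Section 2.5]{BLP} is
\begin{equation*}
Y(t) := \int_0^t g(t-s)\sigma(s)\,dW(s), \quad t \geq 0.
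\end{equation*}
Once $nt \geq \kappa+1$, its hybrid approximation $Y_n(t)$ is the right-hand
side of \eqref{eq:scheme} with $N_n = \lfloor nt \rfloor$. Since
\eqref{eq:expansion} admits this choice of $N_n$, no new estimates are required.

\begin{corollary}[Truncated processes]\label{cor:truncated}
Assume \eqref{ass:zero} and \eqref{eq:sigma}, and let $g$ be continuously
differentiable on $(0,\infty)$. Then, for every $t>0$,
\begin{equation}\label{eq:truncated}
\E[|Y(t)-Y_n(t)|^2] = \E[\sigma(0)^2]\bigg(J(\alpha,\kappa,\mathbf{b})\,r_n
+ \int_{\lfloor nt \rfloor/n}^t g(x)^2dx\bigg) + o(r_n), \quad n \to \infty.
\end{equation}
\end{corollary}

\begin{proof}
The assertion does not involve the values of $g$ on $(t+1,\infty)$. After
multiplying $g$ by a smooth non-negative function that equals $1$ on $(0,t+1]$
and $0$ on $[t+2,\infty)$, we may thus assume \eqref{ass:deriv} and
\eqref{ass:inf}. Take $N_n = \lfloor nt \rfloor$ for large $n$, so that
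$X_n(t) = Y_n(t)$. The variables $X(t)-Y(t)$ and $Y(t)-Y_n(t)$ are orthogonal,
being It\=o integrals over $(-\infty,0]$ and $(0,t]$. It remains to subtract
$\E[|X(t)-Y(t)|^2] = \E[\sigma(0)^2]\int_t^\infty g(x)^2dx$ from
\eqref{eq:expansion}.
\end{proof}

\begin{remark}
Theorem 2.12 of \cite{BLP}, whose proof is omitted there, states
\eqref{eq:truncated} without the integral. The integral vanishes when $nt$ is an
integer, and it is $\mathcal{O}(n^{-1}) = o(r_n)$ when $\alpha<0$. These two
cases cover the applications in \cite{BLP}. In general, however, the term must
be kept. For the gamma kernel with $\alpha>0$ and $t = \frac12$, it is
asymptotic to $g(\frac12)^2/(2n)$ along odd $n$, whereas $r_n = o(n^{-1})$.
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $\lesssim$ for an inequality that holds up to a constant factor
depending only on $g$, $\kappa$ and $\mathbf{b}$. We work with the rescaled
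kernel functions
\begin{equation*}
f_n(y) := \frac{g(y/n)}{g(1/n)} = y^\alpha \ell_n(y), \quad \textrm{where} \quad
\ell_n(y) := \frac{L_g(y/n)}{L_g(1/n)}, \quad y>0, \quad n \in \N.
\end{equation*}
Slow variation of $L_g$ enters only through the pointwise limit
\begin{equation}\label{eq:pointwise}
\lim_{n \to \infty} f_n(y) = y^\alpha, \quad y>0.
\end{equation}

\subsection{A bound for the rescaled kernel function}

\begin{lemma}[Global bound]\label{lem:bound}
Under \eqref{ass:zero}, \eqref{ass:deriv} and \eqref{ass:inf},
\begin{equation*}
f_n(y) + y|f_n'(y)| \lesssim y^\alpha(1+|\log y|), \quad y>0, \quad n \in \N.
\end{equation*}
\end{lemma}

\begin{proof}
The continuous function $xL_g'(x) = x^{-\alpha}(xg'(x)-\alpha g(x))$ is bounded
on $(0,\infty)$. Indeed, on $(0,1]$ its modulus is at most $2C$ by
\eqref{ass:zero}. For large $x$, monotonicity places $g'(x)$ between the slopes
of the chords of $g$ over $[\frac x2,x]$ and $[x,2x]$, both of which are
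$\mathcal{O}(x^{\beta-1})$ by \eqref{ass:inf}. Hence
$xL_g'(x) = \mathcal{O}(x^{\beta-\alpha}) \to 0$ as $x \to \infty$.

With $K := c^{-1}\sup_{x>0} x|L_g'(x)|$, we therefore have
$y|\ell_n'(y)| \leq K$ for all $y$ and $n$. As $\ell_n(1)=1$, integration gives
$0 \leq \ell_n(y) \leq 1+K|\log y|$. The claim follows, since
$f_n(y) = y^\alpha\ell_n(y)$ and
$yf_n'(y) = y^\alpha(\alpha\ell_n(y)+y\ell_n'(y))$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $y>0$, let $k$ be the integer with $k-1 \leq y<k$, and set
\begin{equation*}
e_n(y) := \begin{cases}
f_n(y)-(y/k)^\alpha f_n(k), & k \leq \kappa,\\
f_n(y)-f_n(b_k), & \kappa<k \leq N_n,\\
0, & k>N_n.
\end{cases}
\end{equation*}
Thus, for $y<N_n$, the kernel used in \eqref{eq:scheme} at lag $t-s = y/n$
equals $g(y/n)-g(1/n)e_n(y)$.

By \eqref{eq:pointwise}, $e_n(y)$ tends to $0$ if $k \leq \kappa$ and to
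$y^\alpha-b_k^\alpha$ if $k>\kappa$. Moreover, Lemma \ref{lem:bound} yields
\begin{equation*}
|e_n(y)| \lesssim \begin{cases}
1+y^\alpha(1+|\log y|), & 0<y<\kappa+1,\\
y^{\alpha-1}(1+\log y), & y \geq \kappa+1.
\end{cases}
\end{equation*}
In the first case, this is because $f_n(1),\ldots,f_n(\kappa)$ and
$f_n(b_{\kappa+1})$ are bounded in $n$. In the second, the mean value theorem
gives $|e_n(y)| \leq \max_{[k-1,k]}|f_n'|$, and
$[k-1,k] \subset [\frac y2,2y]$ as $k \geq 2$. The dominant is square integrable
at zero since $\alpha>-\frac12$ and at infinity since $\alpha<\frac12$. By
dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{n \to \infty}\int_0^\infty e_n(y)^2dy = J(\alpha,\kappa,\mathbf{b})<\infty.
\end{equation}

Now put $t_n := t-\frac{N_n}{n}$, and let $\sigma_n$ be the predictable process
that equals $\sigma(t-\frac kn)$ on $(t-\frac kn,t-\frac{k-1}{n}]$, $k \geq 1$.
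Then $X(t)-X_n(t) = U_n+V_n+R_n$, where
\begin{align*}
U_n & := g(1/n)\int_{t_n}^t e_n\big(n(t-s)\big)\sigma_n(s)\,dW(s),\\
V_n & := \int_{t_n}^t g(t-s)\big(\sigma(s)-\sigma_n(s)\big)\,dW(s), \qquad
R_n := \int_{-\infty}^{t_n} g(t-s)\sigma(s)\,dW(s).
\end{align*}
We apply the It\=o isometry and \eqref{eq:stationary} to each term. Using
\eqref{eq:limit} for $U_n$, and \eqref{eq:sigma} together with
$r_n \geq c^2n^{-(2\alpha+1)}$ for $V_n$, we obtain
\begin{align*}
\E[U_n^2] & = \E[\sigma(0)^2]\,r_n\int_0^\infty e_n(y)^2dy
= \E[\sigma(0)^2]\,J(\alpha,\kappa,\mathbf{b})\,r_n+o(r_n),\\
\E[V_n^2] & \leq \sup_{0<u \leq 1/n}\E[|\sigma(u)-\sigma(0)|^2]
\int_0^\infty g(x)^2dx = o(r_n),\\
\E[R_n^2] & = \E[\sigma(0)^2]\int_{N_n/n}^\infty g(x)^2dx.
\end{align*}
The Cauchy--Schwarz inequality gives $\E[U_nV_n] = o(r_n)$, while $R_n$ is
orthogonal to $U_n+V_n$ because the ranges of integration are disjoint. This
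proves \eqref{eq:expansion}.

Finally, under \eqref{ass:inf} and \eqref{ass:trunc} the integral in
\eqref{eq:expansion} is $\mathcal{O}(n^{\gamma(2\beta+1)})$. The condition on
$\gamma$ says that $\gamma(2\beta+1)<-(2\alpha+1)$, so the integral is $o(r_n)$,
and \eqref{eq:rate} follows.
\end{proof}

\end{document}
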